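\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}

\title[Failure of Courant's theorem]{Failure of Courant's theorem\\ for the sublinear Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the nodal domains of low energy solutions to the Dirichlet problem for $-\Delta u=|u|^{q-2}\,u$. For $2<q<2^*$ a least energy nodal solution has exactly two nodal domains, just like a second eigenfunction of the Laplacian. We prove that for every $1<q<2$ and every dimension $N\ge 2$ there is no upper bound at all. Given $k$, there is a $C^2$-open family of sets diffeomorphic to a ball in which every least energy nodal solution has more than $k$ nodal domains.
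\par
We also show that the number of nodal domains is unbounded for solutions of mountain pass type.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Fix $1<q<2$ and write $f(s)=|s|^{q-2}\,s$. This paper is about the sign-changing solutions of the {\it sublinear Lane-Emden equation}
\begin{equation}
\label{LE}
-\Delta u=f(u)\quad \mbox{ in }\Omega,\qquad u\in W^{1,2}_0(\Omega),
\end{equation}
where $\Omega\subset\R^N$ is open, bounded and connected. Solutions are the critical points of
\[
\F(\varphi)=\frac12\int|\nabla\varphi|^2\,dx-\frac1q\int|\varphi|^q\,dx.
\]
Up to a power and a constant factor, they are the profiles of the separable solutions of the porous medium equation. The minimum $\Lambda_1(\Omega)$ of $\F$ is attained by two functions $\pm w_\Omega$, with $w_\Omega>0$.
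\par
Two critical levels compete for the role of the second eigenvalue. One is the {\it first excited level}
\[
\Lambda_2(\Omega)=\inf\big\{\F(u)\,:\,u\mbox{ solves }\eqref{LE},\ \F(u)>\Lambda_1(\Omega)\big\}.
\]
On a $C^1$ set it is attained, and the nontrivial solutions at this level are the {\it least energy nodal solutions}. The other is the {\it mountain pass level}
\[
\Lambda^*(\Omega)=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}\F(\gamma(t)),\qquad
\Gamma=\big\{\gamma\in C([0,1];W^{1,2}_0(\Omega)):\gamma(0)=w_\Omega,\ \gamma(1)=-w_\Omega\big\}.
\]
A {\it nodal domain} of $u$ is a connected component of $\{u\ne0\}$. By Courant's theorem, a second eigenfunction of the Laplacian has exactly two nodal domains. The same holds for the $p$-Laplacian, by Cuesta, de Figueiredo and Gossez \cite{CFG}. It also holds for least energy nodal solutions when $2<q<2^*$, see Castro, Cossio and Neuberger \cite{CCN} and Bartsch and Weth \cite{BW}. In the superlinear case the reason is simple: erasing a third nodal domain produces an admissible competitor with less energy. For $q<2$ each nodal domain carries {\it negative} energy, and this argument breaks down.
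\vskip.2cm\noindent
The closest earlier work is that of Bonheure, Moreira dos Santos, Parini, Tavares and Weth \cite{BMPTW}. They constructed least energy nodal solutions and mountain pass solutions for sublinear Dirichlet problems, and showed that the two levels differ on suitable dumbbells. A similar example for an indefinite equation is in the recent paper \cite{CSS}, while the Neumann problem is studied in \cite{PW}. Brasco, De Philippis and Franzina \cite{BDF} proved that $\pm w_\Omega$ are isolated. Building on this, Brasco and Volzone \cite{BV} used $\Lambda_2$ and $\Lambda^*$ to determine the long-time behavior of sign-changing solutions of the porous medium equation with small energy.
\par
As far as we know, it has remained open whether the solutions at these two levels must have two nodal domains, or even a number bounded in terms of $N$ and $q$. We answer both questions in the negative.

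\subsection{Main results}
Let $B_r$ be the ball of radius $r$ centered at the origin and let $B=B_1$.

\begin{teo}[Least energy nodal solutions]
\label{teo:A}
Let $N\ge2$, $1<q<2$, $k\ge 2$ and $0<\eta<1$. There is a $C^\infty$ embedding $\Psi_*:\overline B\to\overline B$, with $B_{1-\eta}\subset\Psi_*(B)$, having the following property. If $\Psi$ is sufficiently close to $\Psi_*$ in $C^2(\overline B;\R^N)$, then least energy nodal solutions exist in $\Omega=\Psi(B)$, and {\rm every} such solution has at least $k+1$ nodal domains.
\end{teo}

Thus the phenomenon survives small perturbations of the set, and it requires neither symmetry nor a complicated topology. The mountain pass level is no better behaved.

\begin{teo}[Mountain pass solutions]
\label{teo:B}
Let $N\ge2$, $1<q<2$ and $k\ge 2$. There is an open bounded connected set $\Omega\subset\R^N$, with $C^\infty$ boundary, in which \eqref{LE} has a solution $u$ with $\F(u)=\Lambda^*(\Omega)$ and at least $k$ nodal domains.
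\par
Moreover, such solutions cannot be bypassed: if $\gamma_j\in\Gamma$ and $\max\F(\gamma_j)\to\Lambda^*(\Omega)$, then there are $t_j\in[0,1]$ such that a subsequence of $\gamma_j(t_j)$ converges in $W^{1,2}_0(\Omega)$ to one of them.
\end{teo}

\begin{oss}
Both results are lower bounds: we do not prescribe the exact number of nodal domains. In Theorem \ref{teo:B} we do not exclude that other solutions, with few nodal domains, happen to lie at the same level. Our sets are not convex, and we leave the convex case open.
\end{oss}

\subsection{Methods of proof}
The key idea is taken from \cite{BV}. A trajectory along which the energy decreases can be regarded as a path. It is then trapped in one connected component of a sublevel set, and the isolation of the ground states tells where it can end. We use this principle with a discrete descent in place of the porous medium flow.
\par
For Theorem \ref{teo:A}, we progressively strangle $k$ small caps of the ball, arranged symmetrically. Initially the well of $w_B$ contains no sign-changing solution. At the end, each cap can take either sign. We look at the moment when sign-changing solutions start to exist in the well in a robust way. If at that moment one of them were not symmetric, then the minimum between it and a rotated copy would be a strict supersolution. By the energy barrier, sign-changing solutions would then have existed a little earlier. Hence they are all symmetric, and thus negative in all the caps: each negative region survives only with the help of the others. Comparing a solution with its rotations is a classical device for order-preserving problems, see \cite{Ma,OM}, and so is monotone iteration, see \cite{Am}.
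\par
For Theorem \ref{teo:B}, we join many identical rooms by small windows, following the edges of a tree. An almost optimal path must change the sign of the rooms one at a time. At first order, it pays an extra price for each window which separates opposite signs. On a suitable tree, many such windows must occur simultaneously, by an argument of Parsons \cite{Pa}. We show that the mountain pass is located at one of these moments. Here it is convenient to use the dual functional of Toland \cite{To}. As in \cite[Section 4]{BV}, this lets us work with paths which are continuous only in a Lebesgue space.

\subsection{Plan of the paper}
Section \ref{sec:2} collects known facts and introduces the descent paths. Sections \ref{sec:3} and \ref{sec:4} contain the two constructions, and the main results are deduced in Section \ref{sec:5}. Two appendices deal with small windows and with trees.

\section{Preliminaries}
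\label{sec:2}

\subsection{Notation}
Functions in $W^{1,2}_0(\Omega)$ are extended by zero, and $\|\cdot\|_r$ is the norm of $L^r(\R^N)$. We denote by $G_\Omega h\in W^{1,2}_0(\Omega)$ the solution of $-\Delta z=h$ in $\Omega$. We freely use the $W^{2,r}$ estimates up to a $C^{1,1}$ boundary portion, the strong maximum principle and Hopf's lemma, see \cite{GT}. Solutions of \eqref{LE} are bounded and satisfy
\begin{equation}
\label{basic}
\|u\|_\infty\le\|G_\Omega 1\|_\infty^{\frac1{2-q}},\qquad \F(u)=\Big(\frac12-\frac1q\Big)\int|u|^q\,dx.
\end{equation}

\subsection{Energy functional}
The functional $\F$ is coercive on $W^{1,2}_0(\Omega)$, and
\begin{equation}
\label{lattice}
\F(\min\{\varphi,\psi\})+\F(\max\{\varphi,\psi\})=\F(\varphi)+\F(\psi).
\end{equation}
The following facts are proved in \cite[Sections 3 and 4]{BV}. The last one rests on \cite[Theorem A]{BDF}.

\begin{prop}
\label{prop:known}
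Let $\Omega\subset\R^N$ be open and bounded.
\begin{enumerate}
\item If $\Omega$ has $m$ connected components, then $\F$ has exactly $2^m$ minimizers, obtained by choosing a sign on each component.
\item If $\Omega$ is connected, then every nontrivial solution other than $\pm w_\Omega$ changes sign. Every minimizing sequence has a subsequence converging strongly to $w_\Omega$ or to $-w_\Omega$. Moreover, $\Lambda^*(\Omega)\ge\Lambda_2(\Omega)$.
\item If $\Omega$ is connected with $C^1$ boundary, then $\Lambda_2(\Omega)$ is a critical value and $\Lambda_1(\Omega)<\Lambda_2(\Omega)\le 0$.
\end{enumerate}
\end{prop}

\subsection{Descent paths}
The map $K\varphi=G_\Omega f(\varphi)$ is order-preserving, and its fixed points are the solutions of \eqref{LE}.

\begin{lm}
\label{lm:descent}
For every $\varphi\in W^{1,2}_0(\Omega)$, a subsequence of $K^j\varphi$ converges strongly to a solution $u$. The functions $K^j\varphi$ and $u$ belong to the connected component of $\{\F\le\F(\varphi)\}$ which contains $\varphi$. If $K\varphi\le\varphi$, then $u\le\varphi$.
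\end{lm}
\begin{proof}
Let $\zeta=K\varphi-\varphi$ and $0\le s\le1$. By convexity of $|\cdot|^q$,
\[
\F(\varphi+s\,\zeta)\le\F(\varphi)+s\int\big(\langle\nabla\varphi,\nabla\zeta\rangle-f(\varphi)\,\zeta\big)\,dx+\frac{s^2}{2}\,\|\nabla\zeta\|_2^2
\le\F(\varphi)-\frac s2\,\|\nabla\zeta\|_2^2 .
\]
Thus the polygonal path through the points $K^j\varphi$ stays in $\{\F\le\F(\varphi)\}$, and $K^{j+1}\varphi-K^j\varphi\to0$. Since $\F$ is coercive and $K$ is compact, a subsequence converges to a fixed point. Connected components are closed, which gives the second claim. If $K\varphi\le\varphi$, the sequence is non-increasing.
\end{proof}

\subsection{The dual functional}
Let $D$ and $\Omega$ be open bounded sets, with $\Omega$ connected and $|\Omega\setminus D|=0$. Suppose that $\|G_\Omega1\|_\infty\le C_0$ and put $M=C_0^{(q-1)/(2-q)}$. We give the convex set
\[
X(D)=\{h\in L^\infty(D)\,:\,|h|\le M\}
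\]
the $L^2$ topology, which on this set coincides with that of $L^r$ for every $r<\infty$. With $q'=q/(q-1)>2$, we define
\[
\J_\Omega(h)=\frac1{q'}\int|h|^{q'}dx-\frac12\int h\,G_\Omega h\,dx,\qquad T_\Omega h=f(G_\Omega h).
\]
Since $f(C_0M)=M$, the map $T_\Omega$ sends $X(D)$ continuously into a compact subset of $X(D)$. By \eqref{basic}, its fixed points are exactly the functions $f(u)$, with $u$ a solution. For a measurable set $A$, we let $T^A_\Omega h$ be equal to $T_\Omega h$ on $A$ and to $h$ elsewhere.

\begin{lm}
\label{lm:dual}
With the notation above:
\begin{enumerate}
\item $\F(G_\Omega h)\le\J_\Omega(h)$ and $\J_\Omega(f(\varphi))\le\F(\varphi)$. In particular $\J_\Omega(f(u))=\F(u)$ for every solution $u$, and $\min\J_\Omega=\Lambda_1(\Omega)$;
\item there is $c_q>0$ such that, for $0\le s\le 1$,
\[
\J_\Omega\big(h+s\,(T^A_\Omega h-h)\big)\le\J_\Omega(h)-c_q\,s\,\|T_\Omega^Ah-h\|_{q'}^{q'};
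\]
\item $\Lambda^*(\Omega)$ is the infimum of $\max\J_\Omega$ over the paths in $X(D)$ from $f(w_\Omega)$ to $-f(w_\Omega)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Consider $\frac12\int|\nabla\varphi|^2-\int h\,\varphi+\frac1{q'}\int|h|^{q'}$. Its minimum in $h$ is $\F(\varphi)$, attained at $h=f(\varphi)$. Its minimum in $\varphi$ is $\J_\Omega(h)$, attained at $\varphi=G_\Omega h$.
\par
(2) Set $\phi_y(z)=|z|^{q'}/q'-y\,z$. This function is convex, and $\phi_y(z)-\phi_y(f(y))\ge c_q\,|z-f(y)|^{q'}$ because $q'>2$. Let $y=G_\Omega h$ and $\zeta=T_\Omega^Ah-h$. As $G_\Omega$ is a non-negative operator,
\[
\J_\Omega(h+s\,\zeta)-\J_\Omega(h)\le\int_A\big[\phi_y(h+s\,\zeta)-\phi_y(h)\big]\,dx\le s\int_A\big[\phi_y(f(y))-\phi_y(h)\big]\,dx .
\]
\par
(3) The operator $G_\Omega$ turns a path in $X(D)$ into an element of $\Gamma$, and (1) gives one inequality. For the other, define
\begin{equation}
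\label{trunc}
\widetilde\varphi=\max\{\min\{\varphi,w_\Omega\},-w_\Omega\}.
\end{equation}
By \eqref{lattice} and the minimality of $\pm w_\Omega$, neither truncation increases $\F$. Hence, for $\gamma\in\Gamma$, the curve $f(\widetilde\gamma)$ is a path in $X(D)$ with $\J_\Omega(f(\widetilde\gamma))\le\F(\gamma)$.
\end{proof}

\section{The first excited level}
\label{sec:3}

In this section $w=w_B$ and $\ell=\Lambda_1(B)$. Let $R$ be the rotation by $2\pi/k$ in the plane of the first two coordinates. For $j=1,\dots,k$ we set
\[
\xi_j=R^j(1,0,\dots,0),\qquad C_j(s)=\{x\in B\,:\,\langle x,\xi_j\rangle>1-s\}.
\]
We fix $0<b<1$ so small that the caps $C_j(b)$ have disjoint closures, and put
\[
Z=\{x\in\overline B\,:\,\langle x,\xi_j\rangle\le1-b\ \mbox{ for every }j\}.
\]
We call $u$ {\it strongly positive on $Z$} if $u>0$ on $Z\cap B$ and $\partial_\nu u<0$ on $Z\cap\partial B$. Among functions vanishing on $\partial B$, this property is stable under perturbations which are $C^1$-small near $Z$.

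\subsection{Two wells}

\begin{lm}
\label{lm:wells}
There is $\delta>0$, with $\ell+\delta<\Lambda_2(B)$, such that for every sufficiently small $a>0$ and every open set $\Omega$ with
\begin{equation}
\label{close}
B_{1-3a}\subset\Omega\subset B_{1+a}
\end{equation}
the following facts hold:
\begin{enumerate}
\item $|\Lambda_1(\Omega)-\ell|\le\delta/8$;
\item if $\varphi\in W^{1,2}_0(\Omega)$ and $\F(\varphi)\le\ell+\delta$, then $\min_\pm\|\varphi\pm w\|_2<\|w\|_2/4$;
\item if $u$ is a solution in $\Omega$ and $\F(u)\le\ell+\delta$, then $\F(u)\le\ell+\delta/8$;
\item if in addition $\Omega\subset B$ and $B\setminus\Omega\subset\bigcup_jC_j(b/2)$, then for $u$ as in {\rm (3)} either $u$ or $-u$ is strongly positive on $Z$.
\end{enumerate}
\end{lm}
\begin{proof}
By Proposition \ref{prop:known}, we can choose $\delta$ so that $\ell+\delta<\Lambda_2(B)$ and (2) holds in $B$ with $1/8$ in place of $1/4$. Item (1) follows from monotonicity under inclusion and scaling.
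\par
For the other items, take $a_i\to0$, corresponding sets $\Omega_i$, and $\varphi_i\in W^{1,2}_0(\Omega_i)$ with $\F(\varphi_i)\le\ell+\delta$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$. The limit $\varphi$ vanishes outside $B$, so that $\varphi\in W^{1,2}_0(B)$ and $\F(\varphi)\le\ell+\delta$. This proves (2). If the $\varphi_i$ are solutions, then $\varphi$ is a solution in $B$ below the level $\Lambda_2(B)$, thus $\varphi=\pm w$. By \eqref{basic} we have $\F(\varphi_i)\to\ell$, which proves (3). In case (4), the sets $\Omega_i$ coincide with $B$ in a fixed neighborhood of $Z$. The convergence is then $C^1$ near $Z$, up to the boundary, and $w$ is strongly positive on $Z$ by Hopf's lemma.
\end{proof}

We fix such an $a$, so small that $3a<\eta$, $4a<b$ and $\|w\|_{L^2(B_{1-2a})}>\|w\|_2/4$. For $\Omega$ satisfying \eqref{close}, we define the {\it positive well} and its sign-changing solutions:
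\[
\mathcal W(\Omega)=\Big\{\varphi\in W^{1,2}_0(\Omega):\F(\varphi)<\ell+\delta,\ \|\varphi-w\|_2<\tfrac12\,\|w\|_2\Big\},
\]
\[
\mathcal N(\Omega)=\{u\in\mathcal W(\Omega)\,:\,u\mbox{ solves }\eqref{LE}\mbox{ and changes sign}\}.
\]
By item (2), $\mathcal W(\Omega)$ is a union of connected components of $\{\F<\ell+\delta\}$, and its elements are within $\|w\|_2/4$ of $w$. This is the energy barrier: {\it the descent of Lemma \ref{lm:descent} never leaves $\mathcal W(\Omega)$}. Every element of the well is positive somewhere.

\subsection{Strict supersolutions}
We call $\Psi$ {\it admissible} if it is a $C^2$ embedding of $\overline B$ and $\Psi(B)$ satisfies \eqref{close}. Admissible maps are given the $C^2$ topology.

\begin{defi}
Let $\Omega=\Psi(B)$, with $\Psi$ admissible. A {\it ceiling} for $\Omega$ is a function $\varphi\in\mathcal W(\Omega)\cap C^1(\overline\Omega)$ which is negative somewhere and satisfies
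\[
\varphi-K\varphi>0\ \mbox{ in }\Omega,\qquad\partial_\nu(\varphi-K\varphi)<0\ \mbox{ on }\partial\Omega .
\]
\end{defi}

\begin{lm}
\label{lm:ceiling}
Let $\Omega=\Psi(B)$, with $\Psi$ admissible.
\begin{enumerate}
\item If $\Omega$ has a ceiling, then $\mathcal N(\Omega)\ne\emptyset$.
\item The set of admissible maps whose image has a ceiling is open.
\item If $\Omega$ has no ceiling, then any two elements of $\mathcal N(\Omega)$ are ordered.
\item If $\Psi_i\to\Psi$ are admissible and $u_i\in\mathcal N(\Psi_i(B))$, then a subsequence of $u_i\circ\Psi_i$ converges in $C^1(\overline B)$ to $u\circ\Psi$, for some $u\in\mathcal N(\Omega)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Descending from a ceiling $\varphi$, we reach a solution $u\le\varphi$ which lies in $\mathcal W(\Omega)$. It is negative somewhere and positive somewhere.
\par
(2) Pull the Laplacian back to $B$ by $\Psi$. In non-divergence form, its coefficients depend continuously on $\Psi\in C^2$ in the uniform norm. By the $W^{2,r}$ estimates with $r>N$, the inverse depends continuously on $\Psi$ as an operator from $L^\infty(B)$ to $C^1(\overline B)$. All the conditions defining a ceiling are strict. Thus $\varphi\circ\Psi\circ\widehat\Psi^{-1}$ is a ceiling for $\widehat\Psi(B)$ whenever $\widehat\Psi$ is close to $\Psi$.
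\par
(3) Let $u_1,u_2\in\mathcal N(\Omega)$ and $m=\min\{u_1,u_2\}$. By \eqref{lattice} and Lemma \ref{lm:wells},
\[
\F(m)\le\F(u_1)+\F(u_2)-\Lambda_1(\Omega)\le\ell+\frac{3\,\delta}8,\qquad
\|m-w\|_2\le\frac{\sqrt2}4\,\|w\|_2 .
\]
Hence $m\in\mathcal W(\Omega)$. Moreover $Km\le Ku_i=u_i$ for $i=1,2$, so that $Km\le m$.
\par
Suppose that $Km\ne m$. Then $\varphi=Km$ belongs to $\mathcal W(\Omega)\cap C^1(\overline\Omega)$ and is negative somewhere. We have
\[
\varphi-K\varphi=G_\Omega\big(f(m)-f(\varphi)\big),
\]
with a source which is non-negative and not identically zero. By the strong maximum principle and Hopf's lemma, $\varphi$ is a ceiling, against the assumption.
\par
Therefore $Km=m$. Each function $u_i-m=G_\Omega(f(u_i)-f(m))$ is then either identically zero or everywhere positive. They cannot both be positive, so $u_1$ and $u_2$ are ordered.
\par
(4) By \eqref{basic} and the $W^{2,r}$ estimates, a subsequence converges in $C^1(\overline B)$ to $u\circ\Psi$, where $u$ is a solution in $\Omega$. We have $\F(u)\le\ell+\delta/8$ and $\|u-w\|_2\le\|w\|_2/4$, thus $u\in\mathcal W(\Omega)$. If $u$ did not change sign, we would have $u=w_\Omega$. Hopf's lemma and the $C^1$ convergence would then give $u_i>0$ for large $i$, a contradiction.
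\end{proof}

\subsection{Strangling the caps}
Let $\chi\in C^\infty(\R)$ be positive on $(1-2a,1-a)$ and zero elsewhere. For $\tau\ge0$ we set
\[
\Psi_\tau(x)=x+\sum_{j=1}^k\Big(e^{-\tau\,\chi(\langle x,\xi_j\rangle)}-1\Big)\,\big(x-\langle x,\xi_j\rangle\,\xi_j\big),\qquad \Omega_\tau=\Psi_\tau(B).
\]
This map contracts the slices of $C_j(2a)\setminus C_j(a)$ towards the axis $\R\,\xi_j$, and it is the identity elsewhere. It is a smooth admissible embedding of $\overline B$ into itself. It commutes with $R$, and $\Omega_\tau$ satisfies the assumptions of Lemma \ref{lm:wells} (4). The sets $\Omega_\tau$ decrease from $\Omega_0=B$. Up to a null set, their intersection is
\[
\Omega_\infty=B'\cup\bigcup_{j=1}^kC_j(a),\qquad\mbox{ where }\quad B'=B\setminus\bigcup_{j=1}^k\overline{C_j(2a)}.
\]

\begin{lm}
\label{lm:ends}
The set $\Omega_0$ has no ceiling, while $\Omega_\tau$ has one for all large $\tau$.
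\end{lm}
\begin{proof}
Since $\ell+\delta<\Lambda_2(B)$, we have $\mathcal N(B)=\emptyset$. The first claim follows from Lemma \ref{lm:ceiling} (1).
\par
The set $\Omega_\infty$ satisfies \eqref{close}, and it consists of $k+1$ convex sets with disjoint closures. Let $\varphi_0$ be the minimizer of $\F$ on $W^{1,2}_0(\Omega_\infty)$ which is negative on $C_1(a)$ and positive on the other components. Then $\F(\varphi_0)\le\ell+\delta/8$. As $\varphi_0>0$ on $B_{1-2a}$, our choice of $a$ gives $\|\varphi_0+w\|_2>\|w\|_2/4$. Hence $\varphi_0\in\mathcal W(\Omega_\tau)$ for every $\tau$.
\par
Take $\tau_i\to\infty$ and $\varphi_i\in W^{1,2}_0(\Omega_{\tau_i})$ with $\F(\varphi_i)\le\F(\varphi_0)$. Every weak limit point vanishes almost everywhere outside $\Omega_\infty$. It thus belongs to $W^{1,2}_0(\Omega_\infty)$, and it is one of the $2^{k+1}$ minimizers there. Consequently, for large $\tau$ the set $\{\varphi\in W^{1,2}_0(\Omega_\tau):\F(\varphi)\le\F(\varphi_0)\}$ lies in an arbitrarily small $L^2$ neighborhood of this finite set.
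\par
By Lemma \ref{lm:descent}, the descent from $\varphi_0$ yields solutions $u_\tau\in\mathcal W(\Omega_\tau)$ with $u_\tau\to\varphi_0$ in $L^2$. For large $\tau$, the functions $u_\tau$ and $u_\tau\circ R$ are then distinct elements of $\mathcal N(\Omega_\tau)$. They have the same integral, so they are not ordered. Lemma \ref{lm:ceiling} (3) provides a ceiling.
\end{proof}

We define the critical value of the parameter as
\[
\tau_*=\inf\{\tau\ge0\,:\,\Omega_\tau\mbox{ has a ceiling}\}<+\infty .
\]

\begin{prop}
\label{prop:first}
Every $u\in\mathcal N(\Omega_{\tau_*})$ is strongly positive on $Z$, and $u\circ\Psi_{\tau_*}$ takes negative values in each of the caps $C_1(b),\dots,C_k(b)$.
\end{prop}
\begin{proof}
The set $\Omega_{\tau_*}$ has no ceiling. This follows from Lemma \ref{lm:ceiling} (2) if $\tau_*>0$, and from Lemma \ref{lm:ends} if $\tau_*=0$. Therefore $u$ and $u\circ R$ are ordered. Having the same integral, they coincide.
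\par
By Lemma \ref{lm:wells} (4), either $u$ or $-u$ is strongly positive on $Z$. The second case is excluded, since $u\in\mathcal W(\Omega_{\tau_*})$ is then in the alternative $\varphi=w$ of the proof of that lemma. As $u$ changes sign, $u\circ\Psi_{\tau_*}$ is negative somewhere in one of the caps. By symmetry, the same happens in all of them.
\end{proof}

\section{The mountain pass level}
\label{sec:4}

\subsection{A single room}
Our room is the rounded cube $Q=(-2/5,2/5)^N+B_{1/10}$. It is convex and $C^{1,1}$. It is inscribed in $(-1/2,1/2)^N$ and has the same symmetries, and its boundary contains the central part of each face. We set $C_0=1+\|G_Q1\|_\infty$. This fixes the constant $M$ of Section \ref{sec:2} in terms of $N$ and $q$. We write
\[
Y=X(Q),\qquad z_\pm=\pm f(w_Q),\qquad E(z)=\J_Q(z)-\Lambda_1(Q)\ge0,\qquad\beta=\Lambda^*(Q)-\Lambda_1(Q).
\]
By Proposition \ref{prop:known}, we can fix $\theta$ with
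\[
0<4\,\theta<\Lambda_2(Q)-\Lambda_1(Q)\le\beta .
\]
Let $U_\pm$ be the path component of $\{z\in Y:E(z)<\beta-\theta\}$ containing $z_\pm$. Since $Y$ is convex, $U_\pm$ is open and closed in this sublevel set. We record three facts.
\begin{itemize}
\item[(a)] On every path in $Y$ from $U_+$ to $U_-$ there is a point where $E\ge\beta$. In particular $U_+\cap U_-=\emptyset$.
\item[(b)] $\{E<3\,\theta\}\subset U_+\cup U_-$.
\item[(c)] If $z_j\in U_\pm$, $E(z_j)\le2\,\theta$ and $z_j-T_Qz_j\to0$, then $z_j\to z_\pm$. This applies in particular if $z_j\in U_\pm$ and $E(z_j)\to0$.
\end{itemize}
Fact (a) follows from Lemma \ref{lm:dual} (3). The only fixed points of $T_Q$ with $E\le4\,\theta$ are $z_\pm$. Together with the compactness of $T_Q$ and Lemma \ref{lm:dual} (2), this gives (c). It also gives (b): the polygonal path through the points $T_Q^jz$ does not increase $E$, and it accumulates at a fixed point.

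\subsection{A tree of rooms}
Take a finite tree whose set of vertices $V$ is contained in $\mathbb Z^N$ and whose edges have length $1$. For $\sigma\in\{+,-\}^V$, we denote by $\cut(\sigma)$ the number of {\it cut edges}, that is, of edges whose endpoints carry opposite signs.
\par
For an edge $e=\{v,v'\}$, let $x_e$ be its midpoint and $\Pi_e$ the hyperplane through $x_e$ orthogonal to $e$. We set $Q_v=v+Q$ and
\[
D=\bigcup_{v\in V}Q_v,\qquad\omega_e^\eps=\Pi_e\cap B_\eps(x_e),\qquad D_\eps=D\cup\bigcup_e\omega_e^\eps .
\]
The balls $B_{1/3}(x_e)$ are disjoint, and $B_{1/3}(x_e)\setminus\Pi_e\subset Q_v\cup Q_{v'}$. For small $\eps$, the set $D_\eps$ is open and connected.
\par
We choose a connected open set $\Omega_\eps\subset D_\eps$, with $C^\infty$ boundary, such that
\begin{equation}
\label{smooth}
\|G_{\Omega_\eps}-G_{D_\eps}\|_{L^2\to L^2}\le\eps^{N+1},
\end{equation}
and such that, for some $0<d_\eps<\eps$ and every edge $e$,
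\begin{equation}
\label{flat}
\Omega_\eps\ \mbox{ coincides with }\ \{\mathrm{dist}(\cdot,\Pi_e)>d_\eps\}\ \mbox{ in }\ B_{3/10}(x_e)\setminus\overline{B_{1/5}(x_e)} .
\end{equation}
To obtain it, mollify $\mathrm{dist}(\cdot,\R^N\setminus D_\eps)$ at scale $d/4$ with a radial kernel, and take the component containing $V$ of a regular superlevel set at height in $(d,2d)$. These sets exhaust $D_\eps$ as $d\to0$. By Rellich's theorem, their Green operators converge in norm.
\par
We write $X=X(D)$ and identify $h\in X$ with the family of its restrictions $h_v\in Y$ to the rooms. For $e=\{v,v'\}$, let $b_e(h)$ be the sum of the inner normal derivatives at $x_e$ of $G_{Q_v}h$ and of $G_{Q_{v'}}h$. By the $W^{2,r}$ estimates, $b_e$ is continuous on $X$ and bounded by a constant depending only on $N$ and $q$.
\par
From now on, $o(\cdot)$ and $O(\cdot)$ refer to $\eps\to0$ with the tree fixed, and they are uniform on $X$. By Lemma \ref{lm:windows} and \eqref{smooth},
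\begin{equation}
\label{green}
\int h\,G_{\Omega_\eps}h\,dx=\int h\,G_Dh\,dx+\kappa\,\eps^N\sum_eb_e(h)^2+o(\eps^N),\qquad\|G_{\Omega_\eps}h-G_Dh\|_2=o(1),
\end{equation}
with $\kappa=\kappa(N)>0$. The same holds for $h=1$. Since $-\Delta G_{\Omega_\eps}1\le1$ in $\R^N$, the mean value inequality on unit balls gives
\[
\|G_{\Omega_\eps}1\|_\infty\le\|G_Q1\|_\infty+\frac{1}{2\,(N+2)}+o(1)\le C_0 .
\]
Thus Lemma \ref{lm:dual} applies to $\Omega_\eps$ on $X$, for small $\eps$.
\par
Let $\alpha>0$ be the inner normal derivative of $w_Q$ at the center of a face. By symmetry, it does not depend on the face. We set
\[
\mathbf E(h)=\sum_{v\in V}E(h_v),\qquad P(h)=\frac\kappa2\sum_e\big(4\,\alpha^2-b_e(h)^2\big).
\]
By \eqref{green}, we can add a constant to $\J_{\Omega_\eps}$ and obtain a functional $I_\eps$ such that
\begin{equation}
\label{expansion}
I_\eps(h)=\mathbf E(h)+\eps^NP(h)+o(\eps^N).
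\end{equation}
We call $c_\eps$ the value of $I_\eps$ which corresponds to $\Lambda^*(\Omega_\eps)$. For $\sigma\in\{+,-\}^V$, let $h^\sigma\in X$ have components $z_{\sigma_v}$. We write $h^\pm$ when $\sigma$ is constant. A vertex belongs to at most $2N$ edges. Hence there are $\mu=2\,\kappa\,\alpha^2$ and $C_1$, {\it depending only on $N$ and $q$}, such that
\begin{equation}
\label{P}
P(h^\sigma)=\mu\,\cut(\sigma),\qquad|P(h)-P(h')|\le C_1\ \mbox{ if $h,h'$ differ in one room only}.
\end{equation}
We now fix an integer
\begin{equation}
\label{W}
W>k+2\,N+\frac{2\,C_1}\mu ,
\end{equation}
and we take the tree given by Lemma \ref{lm:tree} for this $W$.

\subsection{Almost optimal paths}
Write $w_\eps=w_{\Omega_\eps}$. By minimality $I_\eps(f(w_\eps))\le I_\eps(h^+)=o(1)$, so that $\mathbf E(f(w_\eps))=o(1)$. Since $w_\eps\ge0$, facts (b) and (c) give $f(w_\eps)\to h^+$. In particular
\begin{equation}
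\label{ends}
I_\eps=o(1)\ \mbox{ on the segments from }\pm f(w_\eps)\mbox{ to }h^\pm .
\end{equation}
If $\sigma$ and $\sigma'$ differ at one vertex, we can insert in that room a path from $z_+$ to $z_-$ with $E\le\beta+\eps^{N+1}$. By \eqref{expansion} and \eqref{P}, this joins $h^\sigma$ and $h^{\sigma'}$ by a path on which
\begin{equation}
\label{flip}
I_\eps\le\beta+\eps^N\big(\mu\,\cut(\sigma)+C_1+o(1)\big).
\end{equation}
Changing one sign at a time, we get $c_\eps\le\beta+O(\eps^N)$.
\par
A path $\gamma:[0,1]\to X$ from $f(w_\eps)$ to $-f(w_\eps)$ is called {\it almost optimal} if $I_\eps(\gamma)\le c_\eps+\eps^{N+1}$. For small $\eps$,
\begin{equation}
\label{budget}
I_\eps(h)\le c_\eps+\eps^{N+1}\qquad\Longrightarrow\qquad\mathbf E(h)\le\beta+O(\eps^N)<\beta+\theta .
\end{equation}

\begin{lm}[One room at a time]
\label{lm:itinerary}
Let $\eps$ be small and let $\gamma$ be almost optimal. There exist $0=t_0<\dots<t_n=1$, sign vectors $\sigma^0\equiv+,\ \sigma^1,\dots,\ \sigma^n\equiv-$ and vertices $v_1,\dots,v_n$ such that:
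\begin{enumerate}
\item $\gamma_v(t_i)\in U_{\sigma^i_v}$ for every $v$ and $i$;
\item $\gamma_v(t)\in U_{\sigma^i_v}$ for $t\in[t_{i-1},t_i]$ and $v\ne v_i$.
\end{enumerate}
In particular, $\sigma^{i-1}$ and $\sigma^i$ can differ only at $v_i$.
\end{lm}
\begin{proof}
The sets $F_v=\{t:\gamma_v(t)\notin U_+\cup U_-\}$ are compact and do not contain $0$ and $1$. At a boundary point $t$ of $F_v$ we have $E(\gamma_v(t))\ge\beta-\theta$. By \eqref{budget}, all the other rooms then have $E<2\,\theta$. By (b), $t$ belongs to no other $F_{v'}$.
\par
If two of these sets intersected, their first common point would be a boundary point of one of them. Thus they are pairwise disjoint, hence at positive distance from each other. We can therefore choose the $t_i$ outside $\bigcup_vF_v$, in such a way that each $[t_{i-1},t_i]$ meets at most one of the sets. It only remains to observe that the sign of the room $v$ is locally constant outside $F_v$.
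\end{proof}

\begin{lm}[The level]
\label{lm:level}
We have $c_\eps\ge\beta+\eps^N\big(\mu\,W-C_1+o(1)\big)$.
\end{lm}
\begin{proof}
Take an almost optimal path and apply Lemma \ref{lm:itinerary}. By Lemma \ref{lm:tree}, there is a first index $i$ with $\cut(\sigma^i)\ge W$, and $\sigma^i\ne\sigma^{i-1}$. By (a), there is $t\in[t_{i-1},t_i]$ such that $h=\gamma(t)$ satisfies $E(h_{v_i})\ge\beta$. By \eqref{budget}, for $v\ne v_i$ we have $E(h_v)=O(\eps^N)$. By (c), $h_v$ is then within $o(1)$ of $z_{\sigma^i_v}$. The uniform continuity of $P$ and \eqref{P} give $P(h)\ge\mu\,W-C_1+o(1)$. Since $\mathbf E(h)\ge\beta$ and $I_\eps(h)\le c_\eps+\eps^{N+1}$, the claim follows from \eqref{expansion}.
\end{proof}

In particular $c_\eps>\beta$ for small $\eps$. We write $h\sim h'$ if $h$ and $h'$ are joined by a path in $\{I_\eps<c_\eps\}$.

\begin{lm}[Relaxing the other rooms]
\label{lm:relax}
The following holds for small $\eps$. Let $v\in V$, $\sigma\in\{+,-\}^V$ and $h\in X$ satisfy
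\[
I_\eps(h)<c_\eps,\qquad\beta-\theta\le E(h_v)\le\beta-\frac\theta2,\qquad h_{v'}\in U_{\sigma_{v'}}\ \mbox{ for }v'\ne v .
\]
Let $\pi\in X$ be given by $\pi_v=h_v$ and $\pi_{v'}=z_{\sigma_{v'}}$ for $v'\ne v$. Then $h\sim\pi$.
\end{lm}
\begin{proof}
Set $A=D\setminus Q_v$ and iterate $T^A_{\Omega_\eps}$, starting from $h$. By Lemma \ref{lm:dual} (2), the resulting polygonal path stays in $\{I_\eps<c_\eps\}$, and the length of its steps tends to zero. We stop at a point $\widehat h$ with $\|T^A_{\Omega_\eps}\widehat h-\widehat h\|_2\le\eps$.
\par
The component in the room $v$ does not change along this path. By \eqref{budget}, all the other components have $E<2\,\theta$, and so they remain in $U_{\sigma_{v'}}$. By \eqref{green}, we have $\widehat h_{v'}-T_Q\widehat h_{v'}=o(1)$ for $v'\ne v$. Then (c) shows that $\|\widehat h-\pi\|_2=o(1)$, uniformly with respect to $h$. On the segment from $\widehat h$ to $\pi$ we thus have $I_\eps\le\beta-\theta/2+o(1)<c_\eps$.
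\end{proof}

\subsection{The bottleneck}
Let $\mathcal B$ be the set of those $h\in X$ for which there exist $v\in V$ and $\sigma\in\{+,-\}^V$ such that:
\begin{itemize}
\item at least $k$ cut edges of $\sigma$ do not contain $v$;
\item $h_{v'}\in U_{\sigma_{v'}}$ and $E(h_{v'})\le2\,\theta$ for every $v'\ne v$.
\end{itemize}
This set is closed and does not depend on $\eps$.

\begin{prop}
\label{prop:bottleneck}
For small $\eps$, every almost optimal path contains a point $h\in\mathcal B$ with $I_\eps(h)\ge c_\eps$.
\end{prop}
\begin{proof}
Suppose that $\gamma$ is almost optimal and that $I_\eps(\gamma(t))<c_\eps$ whenever $\gamma(t)\in\mathcal B$. With the notation of Lemma \ref{lm:itinerary}, we claim that $h^{\sigma^{i-1}}\sim h^{\sigma^i}$ for every $i$. Together with \eqref{ends}, this gives $f(w_\eps)\sim-f(w_\eps)$, which contradicts Lemma \ref{lm:dual} (3). To prove the claim we may assume $\sigma^{i-1}\ne\sigma^i$, and we distinguish two cases.
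\vskip.2cm\noindent
{\bf Case 1:} $\cut(\sigma^i)<k+2\,N$. We use the path in \eqref{flip}. By \eqref{W} and Lemma \ref{lm:level}, it lies in $\{I_\eps<c_\eps\}$.
\vskip.2cm\noindent
{\bf Case 2:} $\cut(\sigma^i)\ge k+2\,N$. Write $v=v_i$. Let $\pi(t)$ be equal to $\gamma(t)$ in the room $v$ and to $h^{\sigma^i}$ in the other rooms. We cover $[t_{i-1},t_i]$ by the two relatively open sets
\[
O_1=\{t\,:\,E(\gamma_v(t))>\beta-\theta\},\qquad O_2=\{t\,:\,E(\gamma_v(t))<\beta-\theta/2\}.
\]
For $t\in O_1$ we have $\gamma(t)\in\mathcal B$ by \eqref{budget}, and thus $I_\eps(\gamma(t))<c_\eps$. For $t\in O_2$ we have $I_\eps(\pi(t))<c_\eps$ by \eqref{expansion}. The $\sim$-class of $\gamma(t)$ is locally constant on $O_1$, and that of $\pi(t)$ is locally constant on $O_2$. By Lemma \ref{lm:relax}, the two classes agree on $O_1\cap O_2$. They therefore define a constant class on the whole interval. Both endpoints belong to $O_2$, so $\pi(t_{i-1})\sim\pi(t_i)$.
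\par
Finally, by the definition of $U_\pm$, the points $\pi(t_{i-1})$ and $\pi(t_i)$ are joined to $h^{\sigma^{i-1}}$ and $h^{\sigma^i}$, respectively, by paths on which $\mathbf E<\beta-\theta$. These paths lie in $\{I_\eps<c_\eps\}$.
\end{proof}

\begin{lm}
\label{lm:count}
For small $\eps$, every solution $u$ in $\Omega_\eps$ with $f(u)\in\mathcal B$ has at least $k$ nodal domains.
\end{lm}
\begin{proof}
It is enough to consider a sequence $\eps\to0$ and solutions $u_\eps$ for which $v$ and $\sigma$ in the definition of $\mathcal B$ are fixed. As $f(u_\eps)$ is a fixed point of $T_{\Omega_\eps}$, from \eqref{green} and (c) we get that $u_\eps$ converges in $L^2(Q_{v'})$ to $\sigma_{v'}\,w_{Q_{v'}}$, for every $v'\ne v$.
\par
For an edge $e$ containing such a vertex $v'$, consider the half-sphere
\[
S(e,v')=\partial B_{1/4}(x_e)\cap Q_{v'}\cap\Omega_\eps .
\]
By \eqref{flat}, the boundary of $\Omega_\eps$ is flat near it. Thus, after a translation by $d_\eps$, the convergence is $C^1$ up to the boundary there. By Hopf's lemma, for small $\eps$ the function $u_\eps$ has the strict sign $\sigma_{v'}$ on the whole of $S(e,v')$.
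\par
Choose a root in the tree. Let $e$ be a cut edge not containing $v$, with parent $v'$ and child $v''$. The half-sphere $S(e,v')$ separates from the rest of $\Omega_\eps$ a region $\mathcal R_e$. This region consists of the points of $\Omega_\eps$ in the ball $B_{1/4}(x_e)$, in the rooms of $v''$ and its descendants, and in the windows between these rooms. Let $\mathcal D_e$ be the nodal domain containing $S(e,v'')$. Since $u_\eps$ has opposite signs on the two half-spheres, $\mathcal D_e\subset\mathcal R_e$.
\par
Given two different edges $e,\widetilde e$ of this kind, one of them is not a descendant of the other, say $e$. Then $S(e,v'')$ is disjoint from $\mathcal R_{\widetilde e}$, and so $\mathcal D_e\ne\mathcal D_{\widetilde e}$. There are at least $k$ such edges.
\end{proof}

\section{Proof of the main results}
\label{sec:5}

\begin{proof}[Proof of Theorem \ref{teo:A}]
We use the notation of Section \ref{sec:3}. Consider the following property of $u\in\mathcal N(\Psi(B))$:
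\begin{equation}
\label{star}
u\circ\Psi\ \mbox{ is strongly positive on $Z$ and takes negative values in each }C_j(b).
\end{equation}
It is an open condition on $u\circ\Psi$ in $C^1(\overline B)$, among functions vanishing on $\partial B$. By Proposition \ref{prop:first}, it holds for $\Psi=\Psi_{\tau_*}$ and every $u\in\mathcal N(\Omega_{\tau_*})$. By Lemma \ref{lm:ceiling} (4), there is an open $C^2$ neighborhood $\mathcal O$ of $\Psi_{\tau_*}$, made of admissible maps, such that \eqref{star} holds for all $\Psi\in\mathcal O$ and all $u\in\mathcal N(\Psi(B))$. The set $B\setminus Z$ is the disjoint union of the $k$ caps $C_j(b)$. Hence each such $u$ has at least $k$ negative nodal domains and a positive one.
\par
By the definition of $\tau_*$, there is $\tau$ such that $\Psi_\tau\in\mathcal O$ and $\Omega_\tau$ has a ceiling. We take $\Psi_*=\Psi_\tau$, whose image contains $B_{1-2a}\supset B_{1-\eta}$. If $\Psi$ is close to $\Psi_*$, then $\Psi\in\mathcal O$, and $\Omega=\Psi(B)$ has a ceiling by Lemma \ref{lm:ceiling} (2). Therefore $\mathcal N(\Omega)\ne\emptyset$, and
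\[
\Lambda_2(\Omega)<\ell+\delta<0 .
\]
By Proposition \ref{prop:known}, the level $\Lambda_2(\Omega)$ is attained, and the solutions at this level are the least energy nodal solutions. If $u$ is one of them, Lemma \ref{lm:wells} (2) shows that $u$ or $-u$ belongs to $\mathcal N(\Omega)$. Thus $u$ has at least $k+1$ nodal domains.
\end{proof}

\begin{oss}
In these sets $\Lambda_2(\Omega)<\ell+\delta\le\Lambda^*(\Omega)$, because a path from $w_\Omega$ to $-w_\Omega$ has to leave the positive well. Hence Theorem \ref{teo:A} says nothing about the mountain pass level, and the second construction is really needed.
\end{oss}

\begin{proof}[Proof of Theorem \ref{teo:B}]
We fix $\eps$ so small that Proposition \ref{prop:bottleneck} and Lemma \ref{lm:count} hold. We take $\Omega=\Omega_\eps$ and drop the subscript $\Omega$. Let $\gamma_j\in\Gamma$ be such that $\max\F(\gamma_j)\to\Lambda^*$.
\par
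With the notation \eqref{trunc}, Lemma \ref{lm:dual} shows that the path $T f(\widetilde\gamma_j)$ is almost optimal for large $j$. By Proposition \ref{prop:bottleneck}, there is $t_j$ such that $\varphi_j=\gamma_j(t_j)$ and $h_j=f(\widetilde\varphi_j)$ satisfy $Th_j\in\mathcal B$ and
\begin{equation}
\label{chain}
\Lambda^*\le\J(Th_j)\le\J(h_j)\le\F(\widetilde\varphi_j)\le\F(\varphi_j),\qquad\lim_{j\to\infty}\F(\varphi_j)=\Lambda^* .
\end{equation}
By Lemma \ref{lm:dual} (2), we have $Th_j-h_j\to0$. Since $T$ is compact and $\mathcal B$ is closed, a subsequence of $h_j$ converges to a fixed point $f(u)\in\mathcal B$. Then $u$ is a solution with $\F(u)=\Lambda^*$. By Lemma \ref{lm:count}, it has at least $k$ nodal domains.
\par
It remains to prove that $\varphi_j\to u$ along this subsequence. We already know that $\widetilde\varphi_j\to u$ in $L^2$. By \eqref{chain}, the energy lost in each of the two truncations tends to zero. By \eqref{lattice}, $\max\{\varphi_j,w_\Omega\}$ is then a minimizing sequence. It is positive, so it converges to $w_\Omega$, that is $(\varphi_j-w_\Omega)^+\to0$. The second truncation is treated in the same way. Thus $\varphi_j\to u$ in $L^2$. Since $\F(\varphi_j)\to\F(u)$, the Dirichlet integrals converge as well, and the convergence is strong in $W^{1,2}_0(\Omega)$.
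\end{proof}

\appendix

\section{Small windows}

Expansions of the following kind are classical. We give a proof because we need uniformity with respect to the source. The notation is that of Section \ref{sec:4}.

\begin{lm}
\label{lm:windows}
There is $\kappa=\kappa(N)>0$ such that, uniformly for $h$ in bounded subsets of $L^\infty(D)$,
\[
\int h\,G_{D_\eps}h\,dx=\int h\,G_Dh\,dx+\kappa\,\eps^N\sum_eb_e(h)^2+o(\eps^N),\qquad\|G_{D_\eps}h-G_Dh\|_2=O(\eps^{N/2}).
\]
\end{lm}
\begin{proof}
Let $\Pi=\{x_N=0\}$ and $\omega=\Pi\cap B$. We define
\[
\kappa=\sup_\zeta\Big\{2\int_\omega\zeta-\int|\nabla\zeta|^2\Big\}=\sup_{\zeta\ne0}\frac{\big(\int_\omega\zeta\big)^2}{\int|\nabla\zeta|^2},
\]
where $\zeta$ ranges over the Lipschitz functions with compact support in $\R^N\setminus(\Pi\setminus\omega)$. This number is positive. It is finite by the trace and Poincar\'e inequalities in $B_2$.
\par
The function $G_Dh$ is bounded in $C^{1,1/2}$ up to the boundary of each room. Thus the sum $\mathsf b_e$ of its two inner normal derivatives on $\omega^\eps_e$ equals $b_e(h)+o(1)$. We use the formula $\int h\,G_{D_\eps}h=\max_z\{2\int h\,z-\int|\nabla z|^2\}$, write $z=G_Dh+\zeta$ and integrate by parts in each room. This gives
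\begin{equation}
\label{difference}
\int h\,G_{D_\eps}h-\int h\,G_Dh=\max_{\zeta\in W^{1,2}_0(D_\eps)}\Big\{2\sum_e\int_{\omega_e^\eps}\mathsf b_e\,\zeta-\int|\nabla\zeta|^2\Big\}.
\end{equation}
For the lower bound, take $\zeta_0$ almost optimal for $\kappa$. Near each $x_e$, and in coordinates adapted to $\Pi_e$, we use the test function $\eps\,b_e(h)\,\zeta_0((x-x_e)/\eps)$.
\par
For the upper bound, take $\zeta\in C^\infty_0(D_\eps)$ and set $r=|x-x_e|$. Let $\rho=1$ for $r\le\eps$, $\rho=\log(4r)/\log(4\eps)$ for $\eps<r<1/4$, and $\rho=0$ for $r\ge1/4$. For $\eps<r<1/4$, the function $\zeta$ vanishes on the equator of $\partial B_r(x_e)$. Hence $\int_{\partial B_r(x_e)}\zeta^2\le C\,r^2\int_{\partial B_r(x_e)}|\nabla\zeta|^2$, and therefore
\[
\|\nabla(\rho\,|\zeta|)\|_2\le\Big(1+\frac C{|\log(4\eps)|}\Big)\,\|\nabla\zeta\|_{L^2(B_{1/4}(x_e))}.
\]
By the definition of $\kappa$ and scaling,
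\[
\Big(\int_{\omega^\eps_e}|\zeta|\Big)^2\le\kappa\,\eps^N\,(1+o(1))\int_{B_{1/4}(x_e)}|\nabla\zeta|^2 .
\]
The balls $B_{1/4}(x_e)$ are disjoint, so \eqref{difference} is at most $\kappa\,\eps^N\sum_eb_e(h)^2+o(\eps^N)$.
\par
Finally, the maximizer in \eqref{difference} is $G_{D_\eps}h-G_Dh$, and the maximum equals its Dirichlet integral. The second estimate follows from Poincar\'e's inequality.
\end{proof}

\section{Sweeping a tree}

The next result is a variant of the three-branch lemma of Parsons \cite{Pa}.

\begin{lm}
\label{lm:tree}
Let $N\ge2$ and $W\ge1$. There is a finite tree with vertices in $\mathbb Z^N$ and edges of length $1$, having the following property. If a finite sequence of sign vectors goes from $\sigma\equiv+$ to $\sigma\equiv-$, and consecutive terms differ at one vertex at most, then one of its terms satisfies $\cut(\sigma)\ge W$.
\end{lm}
\begin{proof}
We work in $\mathbb Z^2$ and argue by induction. For $W=1$, a single edge is enough. Given a tree for $W$, place three disjoint copies of it side by side, above a horizontal lattice line. Join a lowest vertex of each copy to the line by a vertical path, and connect the three feet along the line. We obtain a tree which remains connected when any one of the copies is removed.
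\par
Call a copy {\it positive} if its sign vector can be reached from the constant $+$ by changing one sign at a time, through vectors which all have fewer than $W$ cut edges in that copy. By the inductive assumption, the constant $-$ is not positive.
\par
Suppose that a sequence as in the statement has $\cut(\sigma)\le W$ at all times. Initially the three copies are positive, and at the end none is. Consider the first step after which only one copy is positive, say the third. Say that this step modifies the second copy. Having just ceased to be positive, the second copy contains at least $W$ cut edges. Hence there is no cut edge outside it, and the first and third copies carry one and the same constant sign. This sign is $+$, because the third copy is positive. Then the first copy is positive too, a contradiction.
\end{proof}

\end{document}
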